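\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand*{\mc}[1]{\mathcal{#1}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Tschirnhausen Bundles in Arbitrary Characteristic]
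{Stability of Tschirnhausen Bundles in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Larson and Vogt proved that the Tschirnhausen bundle of a general primitive covering of curves is semistable over a base of genus one and stable over a base of higher genus, provided the characteristic is zero or exceeds the degree. We construct such coverings in every characteristic, over every base curve of positive genus, and for every degree and every positive even degree of ramification. They form a dense open subset of an irreducible component of the Hurwitz space. In most cases the Frobenius pullbacks of their Tschirnhausen bundles are stable as well. Over the complex numbers we obtain the theorem of Coskun, Larson and Vogt for each fixed base curve.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
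Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field of characteristic $p\ge 0$. A covering $f:Y\to X$ of degree $n$ determines a vector bundle of rank $n-1$ on $X$, its Tschirnhausen bundle $T_f=(f_*\OO_Y/\OO_X)^\vee$. The structure theorems of Miranda \cite{Miranda} and Casnati--Ekedahl \cite{CE} describe a covering by equations in the projectivization of $T_f$. One therefore wants to know what $T_f$ looks like when $f$ is general.

Over the projective line the bundle is balanced by a result of Ballico \cite{Ballico}. For $g\ge 1$ a ramified covering which factors through an \'etale one has an unstable Tschirnhausen bundle, so one considers primitive coverings, i.e., those without such a factorization. Kanev \cite{Kanev} studied coverings of small degree, and Deopurkar--Patel \cite{DP} obtained (semi-)stability for coverings with sufficiently many branch points. Coskun, Larson and Vogt \cite{CLV1} then showed that a general primitive covering has a semistable Tschirnhausen bundle for $g=1$ and a stable one for $g\ge 2$, assuming $p=0$ or $p>n$. Their article \cite{CLV3} surveys the subject.

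The range $0<p\le n$ has difficulties of its own. Coverings can be wildly ramified, and $\OO_X$ need not be a direct summand of $f_*\OO_Y$. Moreover, $X$ may have no connected \'etale covering of a given degree. In this work we show that (semi-)stability nevertheless holds on an irreducible component of the Hurwitz space, for every $p$, every curve $X$ and all numerical invariants of a ramified covering (Theorem \ref{main_thm}). If $g\ge2$, and if $p$ does not divide $n-1$ or $X$ has positive $p$-rank, we also obtain strong stability. We do not know whether the space of primitive coverings is irreducible in small characteristic, and we make no claim about further components, should there be any.

The curve $X$ stays fixed throughout the proof. We build two nodal coverings out of cyclic \'etale coverings of $X$, using degree $n-1$ for the first and degree $n$ for the second. Since $p$ cannot divide both numbers, one of the two constructions is always available. The first one yields the direct image of a line bundle. The second one yields the quotient of such a direct image by a section. A destabilizing subbundle of this quotient gives, by means of a Casorati determinant, an inclusion between two subvarieties of a Jacobian, and we show that this inclusion is impossible. Elliptic curves are treated by a deformation argument. Finally, we smooth the nodal covering.

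The method of computing Tschirnhausen bundles of nodal coverings and smoothing them is taken from \cite{DP} and \cite{CLV1}. Specializations involving \'etale coverings are also used in \cite{CLV2}. The stability of direct images under \'etale coverings goes back to Narasimhan--Ramanan \cite{NR}; see also Beauville \cite{Beauville}.

\subsection*{Notation and Conventions}
The ground field $k$ is algebraically closed of characteristic $p\ge0$. Curves are projective, and smooth curves are connected unless stated otherwise. We write $k(X)$ for the function field of $X$. A subbundle is a subsheaf with locally free quotient. For $p>0$ the absolute Frobenius morphism is denoted by $\Fr$. A vector bundle $E$ is \emph{strongly stable} if $(\Fr^e)^*E$ is stable for all $e\ge0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
This section contains the facts about vector bundles, cyclic coverings and Jacobians which enter the proof. We include the short arguments, since we need them without any restriction on $p$.

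\subsection{Families of Vector Bundles}
In a family of vector bundles on $X$ the (semi-)stability of the geometric fibers is an open condition \cite[Proposition 2.3.1]{HL}. Pulling the family back by $\Fr^e$ shows that the stability of $(\Fr^e)^*E$ is an open condition for each fixed $e$. The stack $\Bun(r,d)$ of vector bundles of rank $r$ and degree $d$ on $X$ is smooth and irreducible \cite[Appendix]{Hoffmann}. For $g=1$ it contains semistable bundles \cite{Atiyah}, so these are dense.

\subsection{Cyclic \'Etale Coverings}
\label{subsec:cyclic}
Suppose $g\ge 1$. By a \emph{cyclic \'etale covering} we mean a connected \'etale Galois covering $\pi:Z\to X$ with cyclic group $\Gamma=\langle\sigma\rangle$. There is one of degree $N$ whenever $N$ is invertible in $k$. If $p>0$ and $X$ has positive $p$-rank, then $\mathbb{Z}_p$ is a quotient of the fundamental group of $X$, and there is one of every degree.

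For a line bundle $M$ on $Z$ we have
\begin{equation} \label{eq:etale}
 \pi^*\pi_*M\cong\bigoplus_{\tau\in\Gamma}\tau^*M\,,\qquad (\pi_*M)^\vee\cong\pi_*(M^{-1})\,.
\end{equation}
The first isomorphism sends a local section $s$ of $\pi_*M$ to $(\tau^*s)_\tau$, and the second one is given by the trace form. If $p>0$, the square formed by $\pi$ and the Frobenius morphisms of $Z$ and $X$ is cartesian. Hence
\begin{equation} \label{eq:frobenius}
 (\Fr^e)^*\pi_*M\cong\pi_*(M^{p^e})\,.
\end{equation}

\begin{lemma}[cf.\ \cite{NR}] \label{lem:direct_image}
 The bundle $\pi_*M$ is semistable. It is stable if $\tau^*M\not\cong M$ for all $\tau\neq1$.
\end{lemma}
\begin{proof}
 By \eqref{eq:etale} the pullback of $\pi_*M$ is a sum of line bundles of the same degree, which gives semistability. If these line bundles are pairwise non-isomorphic, every subbundle of the same slope is the sum of some of them. Such a sum is $\Gamma$-invariant only if it is zero or everything.
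\end{proof}

The following is the classical criterion of Casorati.

\begin{lemma} \label{lem:casorati}
 Let $F\subset\pi_*M$ be a subbundle of rank $r$. Then the projection
 \[
  \pi^*F\to\bigoplus_{i=0}^{r-1}(\sigma^i)^*M
 \]
 is an isomorphism at the generic point of $Z$.
\end{lemma}
\begin{proof}
 After a rational trivialization of $M$, a basis of the generic fiber of $F$ consists of elements $s_1,\ldots,s_r\in k(Z)$ which are linearly independent over $k(X)$. Put $v_i:=((\sigma^i)^*s_j)_j\in k(Z)^r$. Assume that $v_0,\ldots,v_{r-1}$ are linearly dependent, and let $v_l$ be the first vector which lies in the span $V$ of its predecessors. Then $V$ is a proper subspace and is stable under $\sigma^*$. By Galois descent it is defined over $k(X)$. Thus a non-zero linear form with coefficients in $k(X)$ vanishes on $v_0$, a contradiction.
\end{proof}

\subsection{Difference Varieties}
We keep the covering $\pi:Z\to X$ of degree $N$. For $\tau\in\Gamma$ and $m\ge0$ we set
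\begin{align*}
 P_\tau&:=(1-\tau^*)\Jac(Z)\,,\\
 W_\tau(m)&:=\{\OO_Z(D-\tau^*D)\mid D\text{ effective of degree }m\}\subset\Jac(Z)\,.
\end{align*}
Being the image of $Z^m$, the set $W_\tau(m)$ is closed and irreducible.

\begin{lemma} \label{lem:difference}
 \begin{enumerate}
  \item We have $\dim P_{\sigma^r}=(N-\gcd(N,r))(g-1)$.
  \item For $m\ge1$ the differences of points of $W_\tau(m)$ generate $P_\tau$.
  \item We have $\dim W_\tau(m)=\min\{m,\dim P_\tau\}$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 (1) Let $l$ be the order of $\tau=\sigma^r$ and let $q:Z\to Z'$ be the quotient by $\tau$. The kernel $K$ of $1-\tau^*$ contains $q^*\Jac(Z')$, and $q^*\circ\Nm_q$ is multiplication by $l$ on $K$. Since $q^*$ has finite kernel, $\dim K=g(Z')$. The curve $Z'$ is \'etale of degree $\gcd(N,r)$ over $X$, so the claim follows from the Riemann--Hurwitz formula.

 (2) The differences in question are the images under $1-\tau^*$ of the classes $\OO_Z(D-D')$ with $D$ and $D'$ effective of degree $m$. These classes generate $\Jac(Z)$.

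 (3) Let $C$ be a translate of $W_\tau(1)$ which contains $0$. Then $W_\tau(m)$ is a translate of the $m$-fold sum $C_m=C+\cdots+C$. The sets $C_0\subset C_1\subset\cdots$ are closed and irreducible, and the dimension grows by at most one in each step. Once $C_m=C_{m+1}$, the chain is stationary. In that case $C_m$ is closed under addition, hence a subgroup, and it equals $P_\tau$ by (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coverings and Their Tschirnhausen Bundles}
We now define the objects under consideration and their parameter space, and formulate the main result.

\subsection{Coverings}
\begin{mydef}
 A \emph{covering} of $X$ is a finite flat and generically \'etale morphism $f:Y\to X$ of degree $n\ge2$, where $Y$ is a reduced connected curve. Its \emph{Tschirnhausen bundle} is
 \[
  T_f:=(f_*\OO_Y/\OO_X)^\vee\,.
 \]
 The covering is of \emph{type $(n,\delta)$} if $\deg(T_f)=\delta$. It is \emph{smooth} if $Y$ is smooth, and \emph{primitive} if it does not factor through a connected \'etale covering of $X$ of degree greater than one.
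\end{mydef}

The unit section of $f_*\OO_Y$ vanishes nowhere. Therefore $T_f$ is a vector bundle of rank $n-1$, and its formation commutes with base change in families. By Riemann--Roch,
\[
 \delta=p_a(Y)-1-n(g-1)\,.
\]
For a smooth covering the ramification divisor thus has degree $2\delta$. We call such a covering \emph{simply branched} if it has $2\delta$ distinct branch points.

\begin{rem} \label{rem:primitive}
 If $\delta>0$ and $T_f$ is semistable, then $f$ is primitive. Indeed, an intermediate \'etale covering $q:X'\to X$ gives the subsheaf $q_*\OO_{X'}/\OO_X$ of $T_f^\vee$, which has degree zero.
\end{rem}

\subsection{The Hurwitz Space}
Smooth coverings of $X$ of type $(n,\delta)$ form an open substack $\mc{H}(X,n,\delta)$ of the stack of stable maps to $X$. In particular, it is an algebraic stack of finite type over $k$ (see \cite{AO}). A property holds for the \emph{general} member of an irreducible component if it holds on a dense open substack.

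\begin{thm} \label{main_thm}
 Let $X$ be any smooth curve of genus $g\ge1$ over an algebraically closed field of characteristic $p\ge 0$, and let $n\ge2$ and $\delta\ge1$. Then $\mc{H}(X,n,\delta)$ has an irreducible component $\mc{H}$ with the following properties.
 \begin{enumerate}
  \item The general covering in $\mc{H}$ is primitive. For $p\neq2$ it is simply branched.
  \item Its Tschirnhausen bundle is semistable if $g=1$ and stable if $g\ge2$.
  \item Suppose that $g\ge2$ and $p>0$, and that $p\nmid n-1$ or $X$ has positive $p$-rank. Then, for every $e\ge0$, the bundle $(\Fr^e)^*T_f$ is stable for general $f$ in $\mc{H}$. In particular, if $k$ is uncountable, $T_f$ is strongly stable for very general $f$.
 \end{enumerate}
\end{thm}

Over $\CC$ the primitive simply branched coverings of $X$ of a given type form an irreducible space, by a theorem of Gabai--Kazez \cite{GK}. Hence:

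\begin{cor}
 Let $X$ be any smooth complex curve of genus $g\ge1$. The Tschirnhausen bundle of a general primitive simply branched covering of $X$ is semistable for $g=1$ and stable for $g\ge2$.
\end{cor}

The next two sections prepare the proof of the theorem, which is completed in Section \ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nodal Coverings}
We first check that certain singular coverings can be smoothed in every characteristic. Then we construct two families of such coverings and determine their Tschirnhausen bundles.

\subsection{Smoothing}
\begin{mydef}
 A covering $f_0:Y_0\to X$ is called \emph{nodal} if the singularities of $Y_0$ are ordinary nodes with distinct images in $X$ and the normalization of $Y_0$ is \'etale over $X$.
\end{mydef}
A nodal covering of degree $n$ with $\delta$ nodes is of type $(n,\delta)$.

\begin{prop} \label{prop:smoothing}
 Let $f_0$ be a nodal covering of type $(n,\delta)$. There is a finite flat morphism $\mc{Y}\to X\times\Spec k[[t]]$ with special fiber $f_0$, whose geometric generic fiber is a smooth covering of type $(n,\delta)$. For $p\neq2$ this covering is simply branched.
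\end{prop}
\begin{proof}
 Let $x_1,\ldots,x_\delta$ be the images of the nodes, let $X^\circ$ be their complement, and put $A_0:=f_{0*}\OO_{Y_0}$. Choose an \'etale neighborhood $U_i\to X^\circ\cup\{x_i\}$ of $x_i$ with a single point over $x_i$, such that this point is the divisor of a function $z$ and the normalization of $Y_0$ splits over $U_i$. Then
 \[
  A_{0|U_i}\cong\OO_{U_i}[w]/\big(w(w-z)\big)\times\OO_{U_i}^{\,n-2}\,.
 \]
 Over $k[t]/(t^{m+1})$ we deform this algebra by replacing the equation with $w(w-z)=t$. On $X^\circ$ we take the trivial deformation. The algebra $A_0$ is \'etale over $X^\circ$, and liftings of an \'etale algebra to a nilpotent thickening are unique up to unique isomorphism. So the local deformations glue by \'etale descent, compatibly for all $m$. Grothendieck's existence theorem \cite[5.1.4]{EGAIII} turns this system into a finite locally free algebra on $X\times\Spec k[[t]]$. Let $\mc{Y}$ be its spectrum.

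 The completed local ring of $\mc{Y}$ at a node is $k[[z,w,t]]/(w(w-z)-t)$. The locus where $\mc{Y}$ is not smooth over $k[[t]]$ is proper, and in these rings it is given by $z=w=t=0$. It therefore misses the generic fiber. This fiber is geometrically connected because $h^0(\OO_{Y_0})=1$, and it has the same arithmetic genus as $Y_0$.

 The ramification scheme is proper over $k[[t]]$ and meets the special fiber only at the nodes, where its equation is $2w-z=0$. Thus it is finite over $k[[t]]$, and the generic fiber is generically \'etale over $X$. For $p\ne2$ each node contributes two branch points, namely $z=\pm2\sqrt{-t}$. Branch points coming from different nodes have different specializations, so there are $2\delta$ of them.
\end{proof}

\begin{rem}
 For $p=2$ each node contributes one wild ramification point instead. It has index two and different exponent two.
\end{rem}

\subsection{The Reducible Model}
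Let $\pi:Z\to X$ be a cyclic \'etale covering of degree $n-1$. Let $D=y_1+\cdots+y_\delta$ be a divisor on $Z$, with $\delta\ge1$, such that the points $x_i:=\pi(y_i)$ are distinct. We glue $Z$ to a copy of $X$ by identifying $y_i$ with $x_i$ for all $i$. This gives a nodal covering $f'_D$ of type $(n,\delta)$.

\begin{lemma} \label{lem:model1}
 The Tschirnhausen bundle of $f'_D$ is $\pi_*\OO_Z(D)$.
\end{lemma}
\begin{proof}
 The algebra of the covering consists of the pairs $(a,b)\in\pi_*\OO_Z\times\OO_X$ with $a(y_i)=b(x_i)$ for all $i$. The map $(a,b)\mapsto a-\pi^*b$ has kernel $\OO_X$ and image $\pi_*\OO_Z(-D)$. Now dualize and use \eqref{eq:etale}.
\end{proof}

\subsection{The Irreducible Model}
\label{subsec:model2}
Let now $\pi:Z\to X$ be a cyclic \'etale covering of degree $n$. Denote by $U_\delta\subset Z^\delta$ the non-empty open set of those tuples whose sum $D$ contains no complete fiber of $\pi$. For such a divisor the canonical section $s$ of $\OO_Z(D)$ vanishes nowhere as a section of $\pi_*\OO_Z(D)$. The exact sequence
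\begin{equation} \label{eq:T_D}
 0\to\OO_X\stackrel{s}{\longrightarrow}\pi_*\OO_Z(D)\to T_D\to0
\end{equation}
thus defines a family of vector bundles $T_D$ of rank $n-1$ and degree $\delta$, parameterized by $U_\delta$. Note that $U_\delta=Z^\delta$ for $\delta\le n-1$.

Suppose that the points of $D=y_1+\cdots+y_\delta$ have distinct images in $X$. Identifying $y_i$ with $\sigma(y_i)$ for all $i$ gives a nodal covering $f''_D$ of type $(n,\delta)$.

\begin{lemma} \label{lem:model2}
 The Tschirnhausen bundle of $f''_D$ is $T_D$.
\end{lemma}
\begin{proof}
 The sequence
 \[
  0\to\OO_X\to\pi_*\OO_Z\xrightarrow{\sigma^*-1}\pi_*\OO_Z\xrightarrow{\Tr}\OO_X\to0
 \]
 is exact, as one sees after an \'etale base change which splits $\pi$. The algebra $A$ of the covering consists of the functions $a$ for which $\sigma^*a-a$ vanishes on $D$. So $\sigma^*-1$ identifies $A/\OO_X$ with the kernel of $\Tr:\pi_*\OO_Z(-D)\to\OO_X$. Under \eqref{eq:etale} this map is dual to $s$.
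\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability of the Nodal Models}
In this section we show that both constructions give (semi-)stable bundles for general $D$. Most of the work concerns the second one.

\subsection{Direct Images}
\begin{prop} \label{prop:model1}
 Let $\pi:Z\to X$ be a cyclic \'etale covering and $\delta\ge1$. The bundle $\pi_*\OO_Z(D)$ is semistable for all $D\in Z^\delta$. If $g\ge2$, it is stable for general $D$. If moreover $p>0$ and $k$ is uncountable, it is strongly stable for very general $D$.
\end{prop}
\begin{proof}
 Semistability is contained in Lemma \ref{lem:direct_image}. Let $g\ge2$ and $\tau\neq1$. By Lemma \ref{lem:difference} the variety $W_\tau(\delta)$ has positive dimension. For each $m\ge1$ the condition $\tau^*\OO_Z(mD)\cong\OO_Z(mD)$ therefore defines a proper closed subset of $Z^\delta$. The remaining claims follow from Lemma \ref{lem:direct_image} and \eqref{eq:frobenius}.
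\end{proof}

\subsection{Quotients by a Section in Genus at Least Two}
For the rest of this section $\pi:Z\to X$ is a cyclic \'etale covering of degree $n$, and $T_D$ is defined by \eqref{eq:T_D}.

\begin{prop} \label{prop:higher_genus}
 Suppose $g\ge2$ and $1\le\delta\le n-1$. Then $T_D$ is stable for some $D\in Z^\delta$.
\end{prop}
\begin{proof}
 Let $D$ be a divisor for which $T_D$ is not stable. The preimage in $\pi_*\OO_Z(D)$ of a subbundle violating stability is a subbundle $F$ whose rank $r$ and degree $d$ satisfy
 \[
  2\le r\le n-1\,,\qquad d\ge\frac{(r-1)\delta}{n-1}\,.
 \]
 By Lemma \ref{lem:casorati} the determinant of $\pi^*F\to\bigoplus_{i<r}\OO_Z((\sigma^i)^*D)$ is non-zero. Its zero divisor $\Delta$ satisfies
 \begin{equation} \label{eq:Delta}
  \OO_Z(\Delta)\cong\OO_Z\Big(\sum_{i=0}^{r-1}(\sigma^i)^*D\Big)\otimes\pi^*(\det F)^{-1}\,.
 \end{equation}
 In particular, its degree $m=r\delta-nd$ lies in the range
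 \begin{equation} \label{eq:bound}
  0\le m\le\frac{n-r}{n-1}\,\delta\,.
 \end{equation}
 We apply $1-\sigma^*$ to \eqref{eq:Delta}. The factor pulled back from $X$ cancels and the sum telescopes, so that
 \[
  \OO_Z\big(D-(\sigma^r)^*D\big)\cong\OO_Z(\Delta-\sigma^*\Delta)\in W_\sigma(m)\,.
 \]

 Now assume that no $T_D$ is stable. For fixed $(r,m)$ the condition $\OO_Z(D-(\sigma^r)^*D)\in W_\sigma(m)$ is closed on $Z^\delta$, and only finitely many pairs $(r,m)$ occur. As $Z^\delta$ is irreducible, there is a single pair with $2\le r\le n-1$, subject to \eqref{eq:bound}, such that
 \begin{equation} \label{eq:inclusion}
  W_{\sigma^r}(\delta)\subset W_\sigma(m)\,.
 \end{equation}
 Put $c:=\gcd(n,r)$. Lemma \ref{lem:difference} gives
 \[
  \dim W_{\sigma^r}(\delta)=\min\{\delta,(n-c)(g-1)\}\le \dim W_\sigma(m)\le m\,.
 \]
 Since $r\ge2$, we have $m<\delta$ by \eqref{eq:bound}. So the minimum equals $(n-c)(g-1)$, and
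 \[
  n-c\le(n-c)(g-1)\le m\le\frac{n-r}{n-1}\,\delta\le n-r\le n-c\,.
 \]
 All these inequalities must be equalities. In particular $c=r$ and $m=n-r\ge1$. The two irreducible varieties in \eqref{eq:inclusion} then have the same dimension, so they coincide. Part (2) of Lemma \ref{lem:difference} yields $P_{\sigma^r}=P_\sigma$. By part (1) this means $c=1$, which contradicts $c=r\ge2$.
\end{proof}

\subsection{Quotients by a Section in Genus One}
For $g=1$ all the varieties $W_\tau(m)$ are points, and we need a different argument.

\begin{lemma} \label{lem:no_homs}
 Suppose $g=1$ and $1\le\delta\le n-1$. There is a divisor $D\in Z^\delta$ such that
 \[
  \Hom(T_D,\pi_*\OO_Z(D))=0\,.
 \]
\end{lemma}
\begin{proof}
 The group $\Gamma$ acts on the genus one curve $Z$ by translations. Let $\Gamma_0:=\{\tau\in\Gamma\mid\tau^\delta=1\}$. This group has order $\gcd(n,\delta)\le\delta$. For a line bundle $M$ of degree $\delta$ one has $\tau^*M\cong M$ if and only if $\tau\in\Gamma_0$. Fix $y\in Z$, and choose an effective divisor $D$ of degree $\delta$ whose support contains all points of the orbit $\Gamma_0\,y$ other than $y$, but not $y$ itself. Let $M:=\OO_Z(D)$, with canonical section $s$.

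 A homomorphism $T_D\to\pi_*M$ is an endomorphism $\varphi$ of $\pi_*M$ with $\varphi(s)=0$. By adjunction and \eqref{eq:etale}, it corresponds to a tuple of homomorphisms $\varphi_\tau:\tau^*M\to M$, $\tau\in\Gamma_0$, with
 \[
  \sum_{\tau\in\Gamma_0}\varphi_\tau(\tau^*s)=0\,.
 \]
 Each $\varphi_\tau$ is zero or an isomorphism. Given $\tau_0\in\Gamma_0$, the section $\tau^*s$ vanishes at $\tau_0^{-1}(y)$ precisely when $\tau\ne\tau_0$. Evaluating the sum at this point gives $\varphi_{\tau_0}=0$.
\end{proof}

\begin{prop} \label{prop:genus_one}
 Suppose $g=1$ and $1\le\delta\le n-1$. Then $T_D$ is semistable for some $D\in Z^\delta$.
\end{prop}
\begin{proof}
 Take $D$ as in Lemma \ref{lem:no_homs} and set $E:=\pi_*\OO_Z(D)$ and $T:=T_D$. Since $H^1(X,E)=H^1(Z,\OO_Z(D))=0$, we have $\Ext^1(\OO_X,T)=0$. So the Quot scheme of $E$ is smooth at the point $E\to T$. On a neighborhood of this point the quotients are locally free and define a morphism to the smooth stack $\Bun(n-1,\delta)$. Its differential is the first map in the exact sequence
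 \[
  \Hom(\OO_X,T)\to\Ext^1(T,T)\to\Ext^1(E,T)\,.
 \]
 The last group is Serre dual to $\Hom(T,E)=0$. Hence the morphism is smooth at our point, and its image contains a non-empty open substack. It therefore contains a semistable bundle $E/L$, where $L\subset E$ is a line subbundle of degree zero.

 The inclusion of $L$ corresponds to a non-zero section of $\OO_Z(D)\otimes\pi^*L^{-1}$. If $D'$ is its divisor, then $T_{D'}\cong(E/L)\otimes L^{-1}$ is semistable.
\end{proof}

\subsection{Arbitrary Degree}
\begin{cor} \label{cor:model2}
 Let $\delta\ge1$ and let $D\in U_\delta$ be general. Then $T_D$ is semistable for $g=1$ and stable for $g\ge2$.
\end{cor}
\begin{proof}
 By openness and the irreducibility of $U_\delta$ it is enough to find one such divisor. For $\delta\le n-1$ this was done in Propositions \ref{prop:higher_genus} and \ref{prop:genus_one}. It remains to pass from $\delta$ to $\delta+n-1$.

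 Given $D\in U_\delta$, choose $y\in Z$ such that $x:=\pi(y)$ does not lie in the image of $D$, and set $D':=D+\pi^*x-y\in U_{\delta+n-1}$. The natural map $T_D\to T_{D'}$ is an isomorphism away from $x$. \'Etale locally at $x$ the inclusion $\pi_*\OO_Z(D)\subset\pi_*\OO_Z(D')$ takes the form
 \[
  \OO\oplus\OO^{\,n-1}\subset\OO\oplus\OO(x)^{\,n-1}\,,\qquad s=(1,\ldots,1)\,.
 \]
 Dividing by $s$ gives $\OO^{\,n-1}\subset\OO(x)^{\,n-1}$. Thus $T_{D'}\cong T_D\otimes\OO_X(x)$, which is (semi-)stable if $T_D$ is.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main_thm}}
\label{sec:proof}
We now combine the two models with the smoothing result.

\begin{proof}[Proof of Theorem \ref{main_thm}]
 An extension of the algebraically closed ground field changes neither the irreducible components of $\mc{H}(X,n,\delta)$ nor the non-emptiness of an open substack. We may therefore assume that $k$ is uncountable.

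 Suppose first that $p=0$, or $p\nmid n-1$, or $X$ has positive $p$-rank. By Section \ref{subsec:cyclic} there is a cyclic \'etale covering of degree $n-1$. We set $f_0:=f'_D$ for a very general divisor $D$ of degree $\delta$. By Lemma \ref{lem:model1} and Proposition \ref{prop:model1} the bundle $T_{f_0}$ is semistable. It is stable if $g\ge2$, and strongly stable if in addition $p>0$.

 In the remaining case $p$ divides $n-1$. Then $p\nmid n$, so there is a cyclic \'etale covering of degree $n$. We set $f_0:=f''_D$ for a general divisor $D$ of degree $\delta$. By Lemma \ref{lem:model2} and Corollary \ref{cor:model2} the bundle $T_{f_0}$ is semistable for $g=1$ and stable for $g\ge2$.

 In both cases let $f$ be the geometric generic fiber of the family from Proposition \ref{prop:smoothing}, and let $\mc{H}$ be an irreducible component of $\mc{H}(X,n,\delta)$ which contains $f$. The Tschirnhausen bundles form a family over $\Spec k[[t]]$. Hence $T_f$ inherits from $T_{f_0}$ semistability, stability, and the stability of each Frobenius pullback. Each of these conditions is open on $\mc{H}$, and so is simple branching. Those which hold for $f$ therefore hold on a dense open substack of $\mc{H}$. This proves (2), (3) and the second statement of (1). Primitivity follows from Remark \ref{rem:primitive}.
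\end{proof}

\begin{rem}
 The argument does not decide strong stability when $X$ has $p$-rank zero and $p$ divides $n-1$. In that case $(\Fr^e)^*T_D\cong T_{p^eD}$. The bound \eqref{eq:bound} gets multiplied by $p^e$, whereas the dimension of the family of divisors stays the same.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
We finish with two special cases and a cohomological consequence.

\subsection{The Projective Line}
The proof of Lemma \ref{lem:model1} does not use that $Z$ is connected. Let $X=\PP^1$ and $\delta\ge n-1$, which is the range in which smooth coverings can exist. Take for $Z$ the disjoint union of $n-1$ lines, and let $D$ have degree $\delta_j\ge1$ on the $j$-th line, with $|\delta_i-\delta_j|\le1$ for all $i,j$. The resulting nodal covering has the balanced Tschirnhausen bundle $\bigoplus_j\OO(\delta_j)$. Being balanced is the open condition $H^1(\mc{E}nd(T)(-1))=0$. So Proposition \ref{prop:smoothing} produces smooth coverings with balanced Tschirnhausen bundle, as in \cite{Ballico}, in every characteristic.

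\subsection{Triple Coverings in Characteristic Two}
Let $p=2$ and let $X$ be a curve of genus $g\ge2$ and $2$-rank zero, for instance the smooth model of $y^2+y=x^{2g+1}$. This curve has no connected \'etale double covering, so for $n=3$ the reducible model does not exist. The irreducible model is a cyclic \'etale triple covering with $\delta$ nodes. Its smoothings are wildly ramified at $\delta$ points, and for general nodes their Tschirnhausen bundles are stable of rank two and degree $\delta$.

\subsection{Pullbacks of Linear Systems}
Let $g\ge2$ and $n\ge3$, and let $f:Y\to X$ be general in the component $\mc{H}$. For a line bundle $L$ on $X$ there is an exact sequence
\[
 0\to L\to f_*f^*L\to T_f^\vee\otimes L\to0\,.
\]
A stable bundle of rank at least two and slope at most zero has no sections. Together with Serre duality this shows
\begin{align*}
 H^0(Y,f^*L)&=H^0(X,L) &&\text{if }\ \deg(L)\le\frac{\delta}{n-1}\,,\\
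 H^1(Y,f^*L)&=0 &&\text{if }\ \deg(L)\ge\frac{\delta}{n-1}+2g-2\,.
\end{align*}
Both statements hold for all line bundles in the indicated range and in every characteristic.

\end{document}
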